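\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Sm}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\marg}{\mathrm{marg}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\ex}{\mathfrak a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Large Orders of the Forest Formula]{Large Orders of the Forest Formula for Regularized Epstein-Glaser Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Epstein-Glaser forest formula yields a finite, minimally subtracted time-ordered product at every order $n$. We estimate these products uniformly in $n$ on four-dimensional Minkowski space. For the interaction $\int f\varphi^4$, with any smooth coupling $f$ of compact support, the $n$-fold product is bounded by $K^n(n!)^2$. Hence the Borel transform of the local $\Sm$-matrix converges near the origin. The same holds for polynomial potentials of degree at most four and for quadratic derivative couplings that do not deform the light cone. If the light cone is deformed, no such bound holds for smooth data, and the optimal power of $n!$ for data of Gevrey class $s$ is $\max(2,s)$.
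\end{abstract}

\maketitle

\section*{Introduction}

The subtraction procedure of Bogoliubov, Parasiuk and Hepp \cite{BP,He} has two classical descendants. Zimmermann solved its recursion in momentum space by a forest formula \cite{Zi}. Epstein and Glaser turned it into an inductive construction of time-ordered products in position space, with test functions in place of coupling constants \cite{EG}. K.~J.~Keller joined the two. He regularized the Feynman propagator by shifting the order of a Bessel function, and showed that minimal subtraction then solves the Epstein-Glaser induction through a forest formula with a finite limit \cite[Thm.~VI.12]{Ke}. The method was developed further by D\"utsch, Fredenhagen, Keller and Rejzner \cite{DFKR}, and was carried to curved spacetimes by G\'er\'e, Hack and Pinamonti \cite{GHP}. These results concern one order at a time. They do not control the size of the $n$th term, or the number of derivatives of the test functions on which it depends.

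Estimates that are uniform in the order come mostly from Euclidean field theory. De Calan and Rivasseau proved that the Borel transform of massive Euclidean $\varphi^4_4$ theory converges near the origin \cite{CR}. Their bounds were refined in \cite{FMRS}, and proofs by flow equations were given by G.~Keller and by Kopper \cite{GKe,Ko}. In these works the coupling is constant and the subtractions are made at fixed momenta. Flow equations on Minkowski space were treated at fixed order in \cite{KKS}, and the Epstein-Glaser series is known to converge for the two-dimensional sine-Gordon model in its ultraviolet finite regime \cite{BR}. In four Lorentzian dimensions a coupling of compact support causes a new difficulty. It cannot be Wick rotated, and it transfers momentum inside self-energy insertions. Each insertion costs two derivatives, while a hyperbolic propagator returns only one.

The aim of this paper is to replace the finiteness statement of the forest formula by an optimal bound. For $F=\int f\varphi^4$ with $f\in C_0^\infty(\mathbb R^4)$, and for every smooth configuration $\varphi$, we prove
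\[
|\Sm^{(n)}_{\ren}(F^{\otimes n})(\varphi)|\le K^n(n!)^2 .
\]
The constant depends on a fixed number of derivatives of $f$ and $\varphi$. Theorem~\ref{thm:main} covers all interactions of a scalar field that are renormalizable by power counting. Those which deform the light cone require Gevrey data, and the exponent becomes $\max(2,s)$. Theorem~\ref{thm:opt} shows that this distinction and both exponents are necessary.

Section~\ref{sec:pre} develops a calculus of Gaussian functions of the momenta, and Section~\ref{sec:set} fixes the setting. In Sections~\ref{sec:amp} and~\ref{sec:pos} we bound the \emph{unsubtracted} amplitudes when the regularization parameter has modulus about $1/n$. Section~\ref{sec:ms} bounds the counterterms on the same circle, and Cauchy's formula gives the theorem in Section~\ref{sec:ff}. Our recursion on the longest line of a graph is Polchinski's equation \cite{Po} in Schwinger parameters, as in \cite{KKS}. Approaching Minkowski space through a complex metric is also a standard device, used there following Speer. The stability of growth conditions under minimal subtraction was studied for formal diffeomorphisms of the line by Menous \cite{Me}.

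Two remarks delimit the claims. We treat only dimension four, and we prove neither Borel summability nor the existence of an adiabatic limit. Our example for the optimality of the exponent $2$ uses a field with two components, so we do not prove that the one-component $\varphi^4$ series diverges.

\section{Mathematical Preliminaries: Superpositions of Gaussians}\label{sec:pre}

The loop integral of a Gaussian can be evaluated without taking absolute values. This section introduces two classes of superpositions of Gaussians and shows that both are stable when a line is added to a graph. Throughout the paper, $C$ and $K$ denote constants that are independent of the graph, of the order, and of the auxiliary parameters $\epsilon,\Lambda,\rho,\delta,Q,\alpha,\theta$. The \emph{hull} of a set of functions is its closed absolutely convex hull for locally uniform convergence.

\subsection{Admissible Gaussians}

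A graph has a set $V$ of $n$ labelled vertices, each with two or four labelled half-lines. Some half-lines are paired to form the set $E$ of lines, and a line may join a vertex to itself. The remaining $\nu$ half-lines are the legs. Thus $\nu$ is even and $|E|\le 2n$.

To a connected graph we attach the space $X$ of points $x=(k,z)$, where
\[
k_1,\dots,k_\nu\in\mathbb C^4,\quad z_v=(p_v,y_v)\in\mathbb C^{4+1}\ (v\in V),\quad z_e=(\xi_e,y_e)\in\mathbb C^{4+1}\ (e\in E),
\]
subject to $\sum k_j+\sum p_v=0$. Squares of vectors are Euclidean and bilinear, and $|\cdot|$ is the Hermitian norm. We put $|k|^2=\sum|k_j|^2$ and $|x|_1=\sum|k_j|+\sum|p_v|$.

For $0<\delta\le\frac12$ and $Q\in(0,\infty)^V\times(0,1]^E$ let
\begin{gather*}
D=\sum_i\frac{|z_i|^2}{Q_i^2},\qquad S=\frac\delta4|k|^2+\frac D\delta,\\
M=1+|Q|^2,\qquad q=\frac{|Q|}{\sqrt M},\qquad \Pi(Q)=\prod_i(1+Q_i^2)^3 .
\end{gather*}
Then $\sum|p_v|\le|Q|\sqrt D$, $|k|\sqrt D\le S$ and $\Pi(Q)\ge M^3$. For $0<t\le1$ we have $\prod_i\frac{1+Q_i^2}{1+tQ_i^2}\ge1+\frac{(1-t)|Q|^2}{1+t|Q|^2}$, and therefore
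\begin{equation}\label{eq:Pi}
\Pi(\sqrt t\,Q)\le(t+1/M)^3\,\Pi(Q).
\end{equation}

A \emph{network form} is a real, nonnegative quadratic form $B$ in $(k,p)$ which does not couple different Cartesian directions. We write $\bar B(x)=B(\Re x)+B(\Im x)$.

\begin{defn}[Admissible Gaussians]
$\G(\rho,\delta,Q)$ is the hull of the functions $e^{-\Phi}$, where $\Phi$ is a complex quadratic form on $X$ for which there is a network form $B$ with
\[
\bar B(x)\le\rho|x|_1^2,\qquad|\Phi(x)-B(x)|\le\delta\bar B(x)+S(x)\qquad(x\in X).
\]
\end{defn}

For an even entire function $a$ put $a_t(x)=a(\sqrt t\,x)=\sum_i t^ia^{(i)}(x)$. If $\nu=2$, we use $(k_1,z)$ as coordinates and write $x_\eta=(k_1,\eta z)$ and $a^0(x)=a(x_0)$. The following properties are immediate. For the first one, apply Cauchy's formula to $\eta\mapsto e^{\eta f/c}$.
\begin{itemize}
\item[(G1)] $\G(\rho,\delta,Q)$ contains $1$. If $f$ is a quadratic form with $|f|\le cS$, then $f\in c\,\G(\rho,\delta,Q)$.
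\item[(G2)] If $\rho\ge1$ and $a\in\G(\rho,\frac12,Q)$, then $|a(0)|\le1$ and $|a^{(1)}|\le2\rho|x|_1^2+2D$.
\item[(G3)] If $0<t\le1$ and $a\in\G(\rho,\delta,\sqrt t\,Q)$, then $a_t\in\G(t\rho,\delta,Q)$. If also $\nu=2$ and $t\le\frac12$, then $a_t^0\in\G(4t\rho,\delta,\tilde Q)$ for every $\tilde Q$.
\end{itemize}

\subsection{Adding a line}

Fix $\chi\in C_0^\infty((1,2))$ with $\int\chi(R)\,dR/R=1$, and let $L(u)=\int\chi(R)R^\epsilon e^{-Ru}dR$. In this section $|\epsilon|\le1$. A \emph{line factor} is a function
\[
(\ell^2)^i\,e^{-r\ell^2}\,L\big((\ell+z_e/5)^2\big),\qquad 0\le i\le4,\quad0\le r\le32,
\]
where $\ell\in\mathbb C^4$ is given a vanishing fifth component. It is \emph{plain} if $i=r=0$.

Put $\varrho=(\ell+z_e/5)^2-\ell^2$. Write $(\ell^2)^ie^{-R\ell^2}=(-\partial_R)^ie^{-R\ell^2}$, integrate by parts, and express the derivatives of $e^{-R\varrho}$ by Cauchy's formula. This shows that a line factor lies in $C$ times the hull of the functions
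\begin{equation}\label{eq:line}
\exp(-R\ell^2-R'\varrho),\qquad1\le R\le34,\quad\operatorname{dist}(R',[1,2])\le\tfrac1{10}.
\end{equation}
Here $|R'\varrho|\le|\ell||z_e|+\frac1{10}|z_e|^2\le\frac\delta2|\ell|^2+|z_e|^2/\delta$.

A new line $e$ pairs two legs, which receive the momenta $\ell$ and $-\ell$. If the legs belong to two different graphs carrying functions $a_1,a_2$, then $\ell$ is fixed by momentum conservation. The \emph{join} of $a_1$ and $a_2$ is their product with a line factor. If both legs belong to one graph carrying $a_1$, the \emph{closure} of $a_1$ is its product with a line factor, integrated over $\ell\in\mathbb R^4$. Restrictions of $Q$ to subgraphs are again denoted by $Q$.

\begin{lem}[Join and Closure]\label{lem:jc}
Let $a_j\in\G(\rho_j,\delta,Q)$ with $\rho_j\ge1$. Every join lies in $C\,\G(64\rho_1\rho_2,\delta,Q)$, and every closure lies in $C\,\G(\rho_1,\delta,Q)$.
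\end{lem}

\begin{proof}
By linearity and dominated convergence it suffices to treat single Gaussians and a factor \eqref{eq:line}. Let $\tilde\Phi$ be the sum of the exponents, and let $B'$ be the sum of the network forms and of $R\ell^2$. The two legs and the line contribute an error $(\frac\delta4+\frac\delta4+\frac\delta2)|\ell|^2\le\delta R|\ell|^2$. Hence $|\tilde\Phi-B'|\le\delta\bar B'+S$, where $S$ belongs to the new graph. For a join we have $\bar B'\le(4\rho_1+4\rho_2+34)|x|_1^2$, which proves the claim.

For a closure, complete the square in $B'$. With $\ell=\ell_0(x)+l$ we get $B'=B(x)+b(l)$. Here $B$ is a network form with $\bar B\le\bar B'|_{\ell=0}\le\rho_1|x|_1^2$, and $b(l)\ge l^2$ for real $l$. Let $\Delta$ be the symmetric bilinear form of $\tilde\Phi-B'$, and let $\Gamma=\delta\bar B+S$. Then
\[
|\Delta((x,l),(x,l))|\le\Gamma(x)+\delta\bar b(l).
\]
At $x=0$ this gives $\Re\tilde\Phi\ge l^2/2$ for real $l$. The integral is therefore a bounded multiple of $e^{-\Phi(x)}$, where $\Phi$ is the critical value of $\tilde\Phi$.

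Let $l$ be the critical point. Then $\Delta((x,l),(0,l'))=-b(l,l')$ for all $l'$, and consequently $\Phi-B=\Delta((x,l),(x,0))$. Choose $l'$ to be $\bar l$ times a suitable phase. By polarization,
\[
|\Phi-B|+\bar b(l)=|\Delta((x,l),(x,l'))|\le\Gamma(x)+\delta\bar b(l).
\]
Thus $|\Phi-B|\le\Gamma$.
\end{proof}

A graph with few legs may be estimated with a larger $\delta$ once it has been scaled down. For two legs one also gains a small factor by subtracting the value at $z=0$.

\begin{lem}[Rescaling]\label{lem:resc}
Let $\nu\le4$, $\rho\ge1$, $t_1=(10^5\rho M)^{-1}$, $2\delta\le u\le1$ and $uq\le r\le1$. Suppose that $a\in\G(\rho,\delta/u,rQ/|Q|)$. Let $t=ut_1$; if $u=2\delta$, allow any complex $t$ with $|t|\le2ut_1$. Then $a_t\in\G(1,\delta,Q)$. If $\nu=2$, then moreover
\[
a_t^0\in\G(1,\delta,\tilde Q)\ \text{ for every }\tilde Q,\qquad a_t-a_t^0\in\frac{uq}r\,\G(1,\delta,Q).
\]
\end{lem}

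\begin{proof}
Let $a=e^{-\Phi}$ and $t=ut_1$. The hypothesis gives
\begin{equation}\label{eq:resc}
10^5\,t\,|\Phi-B|\le\frac{2\delta}M|x|_1^2+\frac{u^2q^2}{r^2}\,\frac D\delta .
\end{equation}
Since $|x|_1^2\le8|k|^2+2MD$, the right side is at most $65S$. Hence $t\Phi$ is admissible with the network form $tB$.

Let $\nu=2$ and $|\eta|\le2r/(uq)$. Then $|x_0|_1=2|k_1|$ and $|x_\eta-x_0|_1\le4\sqrt{MD}/u$. As $u\ge2\delta$, the right side of \eqref{eq:resc} at $x_\eta$ is at most $64S(x)$. At $x_0$ it is at most $8\delta|k_1|^2$. By the Cauchy-Schwarz inequality,
\[
10^5\,t\,|B(x_\eta)-B(x_0)|\le16|k_1|\sqrt D+16D/u\le24S(x).
\]
So $x\mapsto t\Phi(x_\eta)$ is admissible with the network form $tB(x_0)$, and for $\eta=0$ this holds for every $\tilde Q$. Cauchy's formula on the circle $|\eta|=2r/(uq)\ge2$ gives the last assertion.

If $u=2\delta$ and $|t|\le2ut_1$, these errors at most double. In addition $|t|\bar B\le10^{-2}S$ at $x$, and $|t|\bar B\le10^{-3}\delta|k_1|^2$ at $x_0$. We may then take the network form to be zero.
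\end{proof}

\subsection{Damped Gaussians}

The second class describes Lorentzian momenta. Let $0<\theta\le\frac1{16}$, $0\le\delta_0\le\theta$ and $0<\alpha\le1$. Put $\omega_1=e^{i(\pi/4-\theta/2)}$. The diagonal matrix $\omega$ multiplies the time component of a vector by $\bar\omega_1$, and all other components by $\omega_1$. For a network form and real $x$ we have $\Re B(\omega x)=\sin\theta\,B(x)\ge0$.

Fix real $p_v$, and put $y_v=1$ and $y_e=5m$, where $m$ is the mass. Let $\mathbb E$ be the average over independent $\xi_e\in\mathbb R^4$ with density proportional to $e^{-2\xi_e^2}$. For real $k$ with $\sum k_j=-\sqrt\alpha\sum p_v$ define
\[
\langle a\rangle_\alpha(k)=\mathbb E\,a(\omega k,\sqrt\alpha\,\omega z).
\]
In position space this average confines each line to a bounded region. It is the means by which the compact support of the coupling enters.

\begin{defn}[Damped Gaussians]
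$\D_\alpha$ is the hull of the functions $k\mapsto e^{-\Psi(\omega k)}$, where $\Psi$ is a polynomial of degree at most two, with quadratic part $\Psi_2$, such that
\[
\Re\Psi(\omega k)\ge-\frac{\alpha+\delta_0}{400}|k|^2,\qquad\Re\Psi_2(k')\ge-\frac14|k'|^2
\]
for all real $k$ as above and all real $k'$ with $\sum k_j'=0$.
\end{defn}

\begin{lem}[Damped Join and Closure]\label{lem:djc}
Let $\langle a_j\rangle_\alpha\in\D_\alpha$. Form joins and closures of these functions with an averaged line factor, integrating over $\ell\in\omega\mathbb R^4$. The results lie in $C\,\D_\alpha$.
\end{lem}

\begin{proof}
The average of \eqref{eq:line} is a bounded multiple of
\[
\exp\Big(-\sum_\mu(R-d_\mu)\ell_\mu^2\Big),\qquad d_\mu=\frac{\alpha R'^2\omega_\mu^2}{50+\alpha R'\omega_\mu^2}.
\]
We have $|d_\mu|\le\frac1{10}$. Since $-\omega_\mu^4=e^{\pm2i\theta}$, we also have $\Re((R-d_\mu)\omega_\mu^2)\ge\sin\theta+\alpha/100$. In both defining inequalities the line therefore strictly outweighs its two legs. This settles joins.

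For a closure, the Hessian in $\ell$ has real part at least $\frac25$ on $\mathbb R^4$. Hence its determinant is bounded below in modulus, and the integral is a bounded multiple of the exponential of minus the critical value. It remains to check the two inequalities for this value. Suppose that a quadratic polynomial has critical point $l$ and critical value $c$, and that its quadratic part $b$ has positive real part on real vectors. Its value at $\Re l$ is $c-b(\Im l)$. So $\Re c$ is at least the infimum of the real part over real points. Apply this to the exponent on $\omega\mathbb R^4$, and to its quadratic part on $\mathbb R^4$.
\end{proof}

\section{The Setting}\label{sec:set}

We recall the regularized $\Sm$-matrix of \cite{Ke} and specify the interactions. The field $\varphi=(\varphi_a)$ is a scalar field of mass $m\ge0$ on four-dimensional Minkowski space, with finitely many components. Configurations are smooth and complex valued. We set $\hbar=1$, and choose the unit of length so that the scale $\mu$ of \cite{Ke} satisfies $2\mu^2=1$.

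Put $\epsilon=-\zeta/2$. By the integral representation of the Bessel function $K_{1+\zeta/2}$, the regularized Feynman propagator of \cite[Ch.~III]{Ke} is the boundary value $H^\zeta(x)=\mathsf h(-x^2+i0)$ of the continuation of
\begin{equation}\label{eq:H}
\mathsf h(w)=\int_0^1\frac{t^\epsilon\,dt}{(4\pi t)^2}\,e^{-w/4t-m^2t}+\mathsf h_0(w),\qquad\Re w>0 .
\end{equation}
Here $x^2$ is the Minkowski square. The function $\mathsf h_0$ is entire in $w$, meromorphic in $\epsilon$, and holomorphic for $|\epsilon|<1$. Only these properties will be used.

The $n$-fold product $\Sm^{(n)}_\zeta$ is the sum over all graphs without self-lines. For large $\Re\epsilon$ the amplitudes are pointwise products of propagators, and elsewhere they are defined by meromorphic continuation. This agrees with the homogeneous extensions of \cite[Ch.~IV]{Ke}, because continuation preserves homogeneity and causal factorization. The minimal counterterms are $Z^{(1)}=\mathrm{id}$ and
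\begin{equation}\label{eq:Z}
Z^{(n)}=-\pp\sum_{|\mathcal P|\ge2}\Sm_\zeta^{(|\mathcal P|)}\Big(\bigotimes_{I\in\mathcal P}Z^{(|I|)}\Big),
\end{equation}
where $\mathcal P$ runs over partitions of $\{1,\dots,n\}$ and $\pp$ is the principal part at $\zeta=0$. Put $\Sm_{\zeta,\ren}=\Sm_\zeta\circ Z$. Iterating \eqref{eq:Z} writes $\Sm^{(n)}_{\zeta,\ren}$ as a sum over forests of subsets, with one operator $-\pp$ for each subset. This is the forest formula \cite{Ke,DFKR}, and $\Sm^{(n)}_\ren$ is its value at $\zeta=0$.

\begin{defn}[Renormalizable Interactions]
We consider the functionals
\[
F(\varphi)=\int\Big(P(x,\varphi)+\sum_{a,b}\varphi_b\big(h_{ab}^{\mu\nu}\partial_\mu\partial_\nu+v_{ab}^\mu\partial_\mu\big)\varphi_a\Big)dx ,
\]
where $P$ is a polynomial of degree at most four in $\varphi$. All coefficients are smooth complex functions supported in a fixed ball. We call $F$ \emph{isotropic} if each $h_{ab}^{\mu\nu}\partial_\mu\partial_\nu$ is a function times $\Box$.
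\end{defn}

For one component, every interaction of dimension at most four has this form after integration by parts. We adjoin a component $\varphi_0$ to which no line is attached, and set it equal to $1$ at the end. We may then assume that every term is quartic or quadratic.

We treat two cases in parallel.
\begin{itemize}
\item In the \emph{isotropic case} all interactions are isotropic and $\varphi$ is smooth. We put $r_0=0$ and $\ex=1$.
\item In the \emph{general case} we fix $s>1$ and $r_0>0$, and put $\ex=\max(1,s-1)$. The configuration is of Gevrey class $s$, that is, $|\partial^\beta\varphi|\le C^{|\beta|+1}|\beta|!^s$ on the ball.
\end{itemize}
We identify an interaction with its family of coefficients. A term has \emph{deficit} $d=0$ if it is quartic or has two derivatives. A quadratic term with one or no derivative has deficit $1$ or $2$, respectively. A coefficient $f$ of deficit $d$ is measured by
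\[
\int|\hat f(p)|\,(1+|p|)^{31-d}\exp(r_0|p|^{1/s})\,dp .
\]
The norm $\|F\|_N$ is the sum of these numbers, with those of positive deficit divided by $N$. We write $\|F\|=\|F\|_1$. In the isotropic case it is finite for all smooth coefficients. In the general case it is finite, for small $r_0$, if the coefficients are of Gevrey class $s$.

\section{The Regularized Amplitude}\label{sec:amp}

We first estimate graphs whose lines have bounded Schwinger parameter. Their amplitudes are entire functions of Euclidean momenta. All estimates in this section assume
\begin{equation}\label{eq:eps}
1/\Lambda\le|\epsilon|\le1/(16n).
\end{equation}
We put $\lambda=|E||\epsilon|\le\frac18$, so that $1/\lambda\le\Lambda$ if there is a line. We put $\delta_0=0$ in the isotropic case and $\delta_0=1/\Lambda$ in the general case.

\subsection{Decomposition into pieces}

A quartic vertex has the symbol $1$. A quadratic vertex $v$ has one of the symbols $k^2$, $\Lambda y_vk_\mu$, $\Lambda y_v^2$, where $k$ is the momentum of one of its half-lines. In the general case $k_\mu k_{\mu'}$ is also allowed. A line with momentum $\ell$ carries
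\[
\int_0^1t^\epsilon L\big(t(\ell+z_e/5)^2\big)\,dt .
\]
For a connected graph $\gamma$ and large $\Re\epsilon$, let $A_\gamma(x)$ be the integral of the product of these factors over real loop momenta.

Single out the line with the largest $t$ and rescale. Each line gives a factor $t^{1+\epsilon}$, each loop $t^{-2}$, and each quadratic vertex $t^{-1}$. We obtain
\begin{equation}\label{eq:rec}
A_\gamma=\sum_{e\in E}\int_0^1t^{\kappa-1}(A_{\gamma,e})_t\,dt,\qquad\kappa=\frac\nu2-2+|E|\epsilon .
\end{equation}
Here $A_{\gamma,e}$ is the plain join or closure of the amplitudes of the components of $\gamma\setminus e$. Near $t=0$ the integral is continued in $\epsilon$ by integrating the power series term by term.

\begin{defn}[Pieces]
We write $A_\gamma$ as a finite sum of \emph{pieces}, each with a size $\rho$ and a coefficient $c$. A vertex without lines has its symbol as its only piece, with $(\rho,c)=(1,1)$.

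A \emph{source} of $\gamma$ is a plain join of pieces of the two components of some $\gamma\setminus e$, with $(\rho,c)=(64\rho_1\rho_2,c_1c_2)$, or a plain closure of a piece of a connected $\gamma\setminus e$, with $(\rho,c)=(64\rho_1,c_1/\max(\nu,1))$. A source $a$ yields pieces $\int t^{\kappa-1}a_t\,dt$ as follows.
\begin{itemize}
\item For $\nu\ge6$, integrate over $[0,1]$ and assign $(\rho,c/\nu)$.
\item For $\nu\le4$ and $1\le2^j<\rho$, integrate over $[2^{-j-1},2^{-j}]$ and assign $(2^{-j}\rho,2^{5j/2}c)$. These are the \emph{dyadic} pieces.
\item For $\nu\le4$, integrate over $[0,1/\rho]$ and assign $(4,\rho^3c)$. This is the \emph{inner} piece.
\end{itemize}
We put $W_\gamma=\sum c\rho^3$, summed over the pieces of $\gamma$.
\end{defn}

\begin{lem}[Continuation]\label{lem:cont}
The pieces are meromorphic in $\epsilon$, with no pole in $0<|\epsilon|<1/(2n)$. At the points $\omega x$ with $x$ real they are polynomially bounded, uniformly for $0\le\theta\le\frac1{16}$ and locally uniformly in $\epsilon$ away from the poles. For $\theta>0$ closures may be computed along $\omega\mathbb R^4$.
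\end{lem}

\begin{proof}
We claim that each piece is an integral of functions $fe^{-B}$ against a measure whose mass is locally bounded away from the poles. Here $f$ is a polynomial, $B$ is a real nonnegative form in $(k,z)$ that does not couple the five directions, and $(f,B)$ ranges over a compact set. Joins preserve this property. So do closures, which are Gaussian integrals with Hessian at least $1$. So does the $t$-integral, by Taylor's formula with integral remainder. The latter creates poles only where $|E|\epsilon\in\mathbb Z$. Finally $|e^{-B(\omega x)}|\le1$, and the contour of a Gaussian integral can be rotated.
\end{proof}

\begin{lem}[Sum over Graphs]\label{lem:count}
The sum of $W_\gamma$ over all connected graphs on $n$ given vertices is at most $K^nn!$.
\end{lem}

\begin{proof}
For $\nu\ge2$ the definition gives
\[
W_\gamma\le\frac C\nu\sum_{e\text{ separating}}W_{\gamma_1}W_{\gamma_2}+\frac C{\nu^2}\sum_{e\text{ not separating}}W_{\gamma\setminus e}.
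\]
Let $n!\,u_{n,\nu}$ be the sum over the graphs with $\nu$ legs, maximized over the valences of the vertices. The new line can be chosen in $\nu_1\nu_2$ or $\binom{\nu+2}2$ ways. Apart from the vertex without lines, therefore,
\[
u_{n,\nu}\le C\sum_{\substack{n_1+n_2=n\\\nu_1+\nu_2=\nu+2}}\min(\nu_1,\nu_2)\,u_{n_1,\nu_1}u_{n_2,\nu_2}+Cu_{n,\nu+2}.
\]
We have $\sum n_1^{-2}n_2^{-2}\le Cn^{-2}$ and $\sum\min(\nu_1,\nu_2)\nu_1^{-3}\nu_2^{-3}\le C\nu^{-3}$. Induction on $2n-\nu/2$ now gives $u_{n,\nu}\le64K^{2n-\nu/2}n^{-2}\nu^{-3}$ for large $K$. Every graph with $\nu=0$ is the closure of a graph with $\nu=2$.
\end{proof}

\subsection{The estimate by admissible Gaussians}

A function of size $\rho$ has \emph{type} $\beta=\beta(\delta,Q)$ if it lies in
\[
\beta\,\delta^{-2\lambda}\,\Pi(Q)\,\G(\rho,\delta,Q)
\]
for all $Q$ and all $\delta\in(0,\frac12]$ with $\delta\ge\delta_0$. We use the types
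\[
\sigma=\frac1\Lambda+\frac{\delta_0}\delta+q,\qquad\tilde\sigma=\min\Big(1,\frac1{\Lambda\delta}\Big)+q .
\]
They increase with $|Q|$ and satisfy $1/\Lambda\le\sigma\le2\tilde\sigma\le4$. At $\delta=\frac12$ their limits as $Q\to0$ are at most $3/\Lambda$.

\begin{prop}[Types of the Pieces]\label{prop:type}
There is a constant $C_1$ with the following property. Let $b$ be a piece, divided by $c\,\Lambda^{n+1-\nu/2}C_1^{n+|E|}$.
\begin{itemize}
\item If $\nu\ge6$, then $b$ has type $1$.
\item If $\nu=4$, then $b=b^\flat+b^\sharp$, where $b^\flat$ is a constant of modulus at most $1$ and $b^\sharp$ has type $\tilde\sigma$.
\item If $\nu=2$, then for either choice of the leg $k_1$ we have $b=b^\flat+b^\sharp$. Here $b^\sharp$ has type $\sigma$ and vanishes at $0$, while $b^\flat$ has type $1/(\Lambda\delta)$ and depends only on $k_1$. The function $b^\flat$ is constant or has size at most $4$. In the isotropic case it depends only on $k_1^2$.
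\item If $\nu=0$, then $b$ has type $(M/\delta)^3$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $|E|$. Each step may lose a fixed constant, which is absorbed by $C_1$ and is mostly suppressed below.

\emph{Step 1: vertices.} For a quadratic vertex put $b^\flat=b^0$. Then $|b^\flat|\le4S/(\Lambda\delta)$ and $|b^\sharp|\le C(|Q|+|Q|^2)S\le CqMS$. Now apply (G1). The quartic vertex is a constant.

\emph{Step 2: the function $b^\flat$ for two legs.} Suppose the assertion holds for a piece with $\nu=2$. We show that in a join or closure at the leg $k_1$, the function $b^\flat$ can be treated as a constant of modulus $C/\Lambda$.

In the general case $1/(\Lambda\delta)\le\sigma$. We move $b^\flat-b^\flat(0)$ into $b^\sharp$, and $|b^\flat(0)|\le C/\Lambda$ by (G2).

In the isotropic case write $b^\flat=\mathsf b(k_1^2)$. Evaluate at $z=0$ and $k_1=(\sqrt u,0,0,0)$, with $\delta=1/(2+|u|)$ and $Q\to0$. Every admissible exponent is then $Ru+O(1)$ with $0\le R\le16$. Hence
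\[
|\mathsf b(u)|\le C\Lambda^{-1}(1+|u|)^{5/4}\max(1,e^{-16\Re u})\qquad(u\in\mathbb C).
\]
By the Paley-Wiener-Schwartz theorem, $\mathsf b$ is the Laplace transform of a distribution supported in $[0,16]$. Its norm in the Sobolev space $H^{-2}$ is at most $C/\Lambda$, and so is its norm as a functional on $C^2[0,16]$. By the Hahn-Banach theorem,
\begin{equation}\label{eq:flat}
\mathsf b(u)=\sum_{i\le2}u^i\int_0^{16}e^{-ru}\,d\mu_i(r),\qquad\|\mu_i\|\le C/\Lambda .
\end{equation}
The factors $(\ell^2)^ie^{-r\ell^2}$ from the two ends of a line can be absorbed into its line factor.

\emph{Step 3: sources.} The exponent $n+1-\nu/2$ is additive under joins and increases by one under closures. A normalized closure therefore carries the factor $\max(\nu,1)/\Lambda\le1$. Lemma~\ref{lem:jc} and Step~2 show that a normalized source $a$ has type $1$ for $\nu\ge6$, type $\sigma$ for $\nu=4$, and type $1/\Lambda$ for $\nu=0$. For $\nu=2$ we claim that $a=a_{\rm I}+a_{\rm II}$, where
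\begin{equation}\label{eq:src}
\begin{aligned}
&a_{\rm I}\text{ has type }1/\Lambda,&&|a_{\rm I}^{(1)}(x_0)|\le C\rho\Lambda^{-2}|k_1|^2,\\
&a_{\rm II}\text{ has type }\sigma^2,&&a_{\rm II}^{(1)}=0 .
\end{aligned}
\end{equation}
Indeed, let $a_{\rm II}$ be the join of two functions $b^\sharp$, if present. Both are even and vanish at $0$, so $a_{\rm II}$ vanishes to fourth order. The closure of a constant has type $1/\Lambda$ and does not depend on $k_1$. All other terms have type $\tilde\sigma/\Lambda$, and (G2) with $Q\to0$ bounds their quadratic terms. In particular $a$ has type $\sigma$ for $\nu=2$ as well.

\emph{Step 4: pieces which are not inner.} By (G3), $a_t$ has the type of $a$ and size $t\rho$. For $\nu\ge6$ we have $\Re\kappa\ge\nu/10$, which gives the required factor $1/\nu$. For a dyadic piece, $\int|t^{\kappa-1}|\,dt\le C2^{5j/2}$. We take $b^\flat=0$ if $\nu=4$, and $b^\flat=b(0)$ if $\nu=2$.

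\emph{Step 5: the inner piece.} Fix $\delta$ and $Q$. Let $\rho$ be the size of the source, let $t_1$ be as in Lemma~\ref{lem:resc}, and put $t_0=2\delta t_1$. We may lose a factor $\rho^3$. Suppose first that $\nu\in\{2,4\}$, and split the integral into three ranges.

On $[t_1,1/\rho]$, inequality \eqref{eq:Pi} gives $\Pi(\sqrt t\,Q)\le C(t\rho)^3\Pi(Q)$. By (G3), this range contributes an element of $C\rho^3\sigma\delta^{-2\lambda}\Pi(Q)\G(4,\delta,Q)$. For $\nu=2$ the same is true with $a^0$ in place of $a$.

On $[t_0,t_1]$ put $t=ut_1$ and apply Lemma~\ref{lem:resc}. If $a$ has type $\beta$, let $\beta_{u,r}$ be the value of $\beta$ at $(\delta/u,rQ/|Q|)$. At that point $\Pi$ is bounded, and $(\delta/u)^{-2\lambda}=u^{2\lambda}\delta^{-2\lambda}$. Moreover $|t^\kappa|\le t_1^{-2}u^{\nu/2-2-\lambda}$.

The range $[0,t_0]$ contributes $\sum_ia^{(i)}t_0^{\kappa+i}/(\kappa+i)$. We bound $a^{(i)}$ by Cauchy's formula on $|t|=2t_0$, using the lemma with $u=2\delta$. Only the \emph{resonant} term $i=2-\nu/2$ has a small denominator, of modulus $\lambda\ge1/\Lambda$.

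We measure the last two ranges in units of $Ct_1^{-2}\delta^{-2\lambda}\G(1,\delta,Q)$. This is allowed because $t_1^{-2}\le C\rho^2\Pi(Q)$. Without the resonant term they contribute
\[
I[f]=\int_{2\delta}^1f(u)u^{\lambda-1}du+f(2\delta),\qquad f(u)=u^{\nu/2-2}\beta_{u,r},
\]
and the resonant term contributes at most $\Lambda f(2\delta)$. For $a-a^0$ the function $f$ gains the factor $uq/r$. We put $\sigma_u=1/\Lambda+u\sigma$ and note that
\begin{equation}\label{eq:I}
I[\sigma_u]\le\Lambda^{-1}\min\big(\Lambda,\log\tfrac1{2\delta}\big)+C\sigma\le C\tilde\sigma .
\end{equation}

Let $\nu=4$ and choose $r=uq$. Then $f\le\sigma_u$, and \eqref{eq:I} applies. The resonant term is $a(0)t_0^\kappa/\kappa$, with $|a(0)|\le C/\Lambda$. Put $b^\flat=a(0)/\kappa$, which is bounded. The rest of this term has modulus at most $C\Lambda^{-1}t_0^{-\lambda}\min(\Lambda,1/t_0)$, which is at most $\tilde\sigma$ units.

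Let $\nu=2$, and put $b^\flat=b^0$ and $b^\sharp=b-b^0$. In the isotropic case all pieces are $O(4)$-invariant at $z=0$, so $b^\flat$ depends only on $k_1^2$.

To bound $b^\sharp$, choose $r=1$ for $a_{\rm I}$, which gives $f\le q/\Lambda$. Choose $r=\min(1,\sigma_u)$ for $a_{\rm II}$, which gives $f\le Cq\sigma_u$. In both cases $I[f]\le Cq$. Only $a_{\rm I}$ has a resonant term, and it contributes at most $q$. Hence $b^\sharp$ has type $\sigma$.

To bound $b^\flat$ we may take $|Q|=1/\Lambda$, since the assertions on $a_t^0$ hold for every $\tilde Q$. The first range is then acceptable because $\sigma\le C/(\Lambda\delta)$. With $r=uq$ we get $f\le C(1/(\Lambda u)+u\delta_0/\delta)$, so $I[f]\le C/(\Lambda\delta)$. By \eqref{eq:src}, the resonant term is a quadratic form bounded by $C\rho\Lambda^{-1}t_0^{-\lambda}|k_1|^2$, and (G1) applies to it. Hence $b^\flat$ has type $1/(\Lambda\delta)$.

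Finally let $\nu=0$. Use (G3) on $[t_0,1/\rho]$ and the power series on $[0,t_0]$. The source has type $1/\Lambda$, which cancels the resonant denominator. The loss is at most $Ct_0^{-3}\le C\rho^3(M/\delta)^3$.
\end{proof}

\subsection{The estimate by damped Gaussians}

From now on $\delta_0\le\theta\le\frac1{16}$, $\theta>0$, and the $p_v$ are real. We put $Q_v=1+|p_v|$ and $Q_e=1$.

\begin{prop}[Lorentzian Momenta]\label{prop:damp}
There is a constant $C_2$ with the following property. Let $b$ be a piece, divided by $c\,\Lambda^{n+1-\nu/2}C_2^{n+|E|}$. If $\nu\ge4$, then
\[
\langle b\rangle_\alpha\in\alpha^{-2\lambda}\,\Pi(Q)\,\Pi(\sqrt\alpha\,Q)\,\D_\alpha\qquad(0<\alpha\le1).
\]
If $\nu=2$, then for either choice of $k_1$ we have $\langle b\rangle_\alpha=\sum_{i\le2}((\omega k_1)^2)^ib_i$ with each $b_i$ in this set. If $\nu=0$, then $|\langle b\rangle_1|\le\Pi(Q)^4$.
\end{prop}

\begin{proof}
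We again use induction. The powers of $k_1^2$ are absorbed into the line factor, so by Lemmas~\ref{lem:djc} and~\ref{lem:cont} every source $a$ obeys the displayed bound. We have $\langle a_t\rangle_\alpha(k)=\langle a\rangle_{t\alpha}(\sqrt t\,k)$, and this substitution maps $\D_{t\alpha}$ into $\D_\alpha$. The pieces which are not inner are now handled as in Step~4, since $\Re\kappa-2\lambda\ge\nu/2-19/8$.

For an inner piece put $\tau=10^{-5}(1+\alpha|Q|^2)^{-1}$ and write
\[
b=\int_{\tau/\rho}^{1/\rho}t^{\kappa-1}a_t\,dt+\tau^\kappa b_\tau .
\]
A vertex satisfies the same identity without the integral. In the integral, \eqref{eq:Pi} gives $\Pi(\sqrt{t\alpha}\,Q)\le C(t\rho)^3\Pi(\sqrt\alpha\,Q)$, so this term costs at most $C\rho^3$.

To $b_\tau$ we apply Proposition~\ref{prop:type} with $\delta=\tau\alpha+\delta_0$. Let $e^{-\Phi}$ be an admissible Gaussian of size $4$, and fix real $\xi$. Since $\Re B\ge0$ at the points in question,
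\begin{align*}
\tau\Re\Phi(\omega k,\sqrt\alpha\,\omega z)&\ge-5\tau\delta\big(8|k|^2+2\alpha|Q|^2D(z)\big)-\frac{\tau\alpha}\delta D(z)\\
&\ge-\frac{\alpha+\delta_0}{400}|k|^2-\frac32D(z).
\end{align*}
The quadratic part of $\tau\Phi$ in $k$ has modulus at most $\frac14|k|^2$. Thus $e^{-\tau\Phi}\in e^{3D/2}\D_\alpha$. As $D\le n+\sum_e(25m^2+|\xi_e|^2)$, the average of $e^{3D/2}$ is at most $C^{n+|E|}$. This loss occurs once and does not enter the recursion, so it is absorbed by taking $C_2$ large compared with $C_1$. Furthermore
\[
|\tau^\kappa|\,\delta^{-2\lambda}\le\tau^{-3}\alpha^{-2\lambda}\le C\,\Pi(\sqrt\alpha\,Q)\,\alpha^{-2\lambda}.
\]

All types in Proposition~\ref{prop:type} are bounded, with two exceptions. The first is $b^\flat$ for $\nu=2$ in the isotropic case, where \eqref{eq:flat} already has the required form. The second is $\nu=0$, where $\alpha=1$ and $(M/\delta)^3\le C\,\Pi(Q)^2$.
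\end{proof}

Summing over the pieces, we obtain for $\sum p_v=0$ and $k=0$
\begin{equation}\label{eq:hard}
|\langle A_\gamma\rangle_1(0)|\le K^n\,W_\gamma\,\Lambda^{n+1-\nu/2}\prod_v(1+|p_v|)^{24}.
\end{equation}

\section{The Regularized $\Sm$-matrix in Position Space}\label{sec:pos}

We now restore the smooth part of the propagator and the test functions. Fix an order $N$, and let $\Omega_N$ be the annulus $1/(64N)\le|\epsilon|\le1/(16N)$. The logarithm below refers to the pointwise product of functionals, so it selects the connected graphs.

\begin{prop}[Unsubtracted Products]\label{prop:bare}
For $n\le N$ and $\epsilon\in\Omega_N$,
\[
|(\log\Sm_\zeta)^{(n)}(U_1,\dots,U_n)(\varphi)|\le n!\,K^nN^{(n+2)\ex}\prod_v\|U_v\|_N .
\]
\end{prop}

\begin{proof}
At a cost $C^n$ we may assume that each $U_v$ is a single term. The left side is a sum over connected graphs $\Gamma$ of pairings $\langle t_\Gamma,\bigotimes\psi_v\rangle$. Here $t_\Gamma$ is the product of the differentiated propagators, and $\psi_v$ is the coefficient of $U_v$ times the fields on its legs. Let $t_{\Gamma,\theta}$ be obtained by replacing all time coordinates $x^0$ by $e^{-i\theta}x^0$. We first show, under \eqref{eq:eps} and for $\theta$ as in Proposition~\ref{prop:damp}, that
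\begin{equation}\label{eq:theta}
|\langle t_{\Gamma,\theta},\textstyle\bigotimes\psi_v\rangle|\le c_\Gamma\prod_v\|\psi_v\|_{C^{29}},\qquad\sum_\Gamma c_\Gamma\le n!\,K^n\Lambda^{n+1-n'},
\end{equation}
where $n'$ is the number of vertices of positive deficit.

Rotate the contour in \eqref{eq:H} to the ray through $\omega_1^2$. This splits the rotated propagator into a \emph{hard} line, with Fourier transform
\[
\omega_1^{2\epsilon}\int_0^1t^\epsilon L\big(t((\omega\ell)^2+\omega_1^2m^2)\big)\,dt,
\]
and a \emph{soft} line. The soft line is smooth and holomorphic in $\epsilon$, with bounds that are uniform in $\theta$. Write each hard line as $e^{|x|^2/200}$ times its product with
\[
e^{-|x|^2/200}=\mathbb E\,e^{-i\xi\cdot x/5}.
\]
A derivative that falls on the factor $e^{|x|^2/200}$, on a soft line or on $\varphi$ only raises the deficit of its vertex.

On the support of the $\psi_v$, the soft lines and the factors $e^{|x|^2/200}$ are integrals of plane waves against rapidly decreasing densities. We absorb the plane waves into the $\psi_v$. Each vertex receives at most four of them, so this costs $C^n$.

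The pairing now factorizes over the components $\gamma$ formed by the hard lines. Let such a component have $n_\gamma$ vertices and $\nu_\gamma$ legs. Its Fourier transform is $\delta(\sum p_v)\langle A_\gamma\rangle_1(0)$, up to a factor of modulus at most $C^{n_\gamma}$ and a factor $1/\Lambda$ for each vertex of positive deficit. Indeed, each rotated derivative is a phase times a component of $\omega k$, and $\Box$ becomes a phase times $(\omega k)^2$. We use \eqref{eq:hard} together with $|\hat\psi_v(p)|\le C\|\psi_v\|_{C^{29}}(1+|p|)^{-29}$.

If some component has no legs, it is all of $\Gamma$, and Lemma~\ref{lem:count} gives \eqref{eq:theta} for these terms. Otherwise the soft lines form a partial pairing of the legs. There are at most $\prod_\gamma(9n)^{\nu_\gamma/2}$ such pairings, and $\Lambda^{1-\nu_\gamma/2}n^{\nu_\gamma/2}\le n$. Sum over the partitions of the vertices into $j$ components. By Lemma~\ref{lem:count} the result is at most
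\[
n!\,K^n\Lambda^{n-n'}\sum_j\binom{n-1}{j-1}\frac{n^j}{j!}\le n!\,(2eK)^n\Lambda^{n-n'} .
\]
This proves \eqref{eq:theta}.

By Lemma~\ref{lem:cont} the pairings are continuous at $\theta=0$. In the isotropic case we take $\Lambda=64N$ and let $\theta\to0$.

In the general case we take $\Lambda=1/\theta$ for $0<\theta\le\theta_0=1/(64N)$. We have
\[
\partial_\theta^j\langle t_{\Gamma,\theta},\textstyle\bigotimes\psi_v\rangle=\langle t_{\Gamma,\theta},(i\sum_v\partial_{v,0}\,x_v^0)^j\bigotimes\psi_v\rangle ,
\]
first for large $\Re\epsilon$ and then by continuation. The Gevrey bounds show that $\|(\partial_0x^0)^j\psi_v\|_{C^{29}}$ is at most $C^{j+1}j!^s$ times the norm of the coefficient. By the multinomial theorem and \eqref{eq:theta}, the $j$th derivative of the sum over $\Gamma$ is at most
\[
n!\,K^{n+j}\,j!^s\,\theta^{-n-1}\prod_v\|U_v\|_N .
\]
Apply Taylor's formula at $\theta_0$, with integral remainder of order $n+2$, to reach $\theta=0$. The factor $\theta^{n+1}$ in the remainder cancels the singularity. The terms are bounded by $n!\,K^nN^{(s-1)j+n+1-j}\prod_v\|U_v\|_N$ with $j\le n+2$, which gives the claim.
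\end{proof}

\section{Minimal Subtraction}\label{sec:ms}

The counterterms can be computed from the Taylor coefficients of graphs with hard lines. We use this to bound them on a circle inside $\Omega_N$. A function of $\epsilon$ is called \emph{regular} if it is holomorphic at $0$, and a \emph{constant} is a functional that does not depend on the field.

\begin{prop}[Counterterms]\label{prop:ct}
Up to constants, $Z$ agrees with a series $\tilde Z$ of multilinear maps on coefficient families. These maps preserve isotropy, and for $n\le N$ and $|\epsilon|=1/(32N)$,
\[
\|\tilde Z^{(n)}(U_1,\dots,U_n)\|_N\le n!\,K^nN^{n-1}\prod_v\|U_v\|_N .
\]
Moreover $\log\Sm_{\zeta,\ren}=(1-\pp)(\log\Sm_\zeta\circ\tilde Z)$.
\end{prop}

\begin{proof}
\emph{Step 1: the marginal part.} Let $\mathcal V(U)$ be the sum of all connected graphs with legs, with vertices from $U$ and hard lines at $\theta=0$. Self-lines are now included. Up to the factors described in Section~\ref{sec:pos}, its kernels are $A_\gamma(\omega k,\omega z)$ at $\xi=0$, $y_v=1$, $y_e=5m$. Let $\mathcal V_\marg$ be obtained by keeping only $A_\gamma(0)$ for $\nu=4$ and $A_\gamma^{(1)}$ for $\nu=2$. Writing the latter in the coordinates $(k_1,z)$ makes $\mathcal V_\marg(U)$ a coefficient family. It is isotropic if $U$ is, by $O(4)$-invariance at $z=0$.

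Take $\Lambda=64N$ in Proposition~\ref{prop:type}, and apply (G2), once with $Q\to0$ and once with all $Q_i=1$. We find that $A_\gamma(0)$ for $\nu=4$, and the coefficients of $A_\gamma^{(1)}(x_0)$ for $\nu=2$, are at most $K^nW_\gamma N^{n-1}$. The other coefficients of $A_\gamma^{(1)}$ are at most $K^nW_\gamma N^n$, and they produce terms of positive deficit.

If the vertices have deficits $d_v$, then $A_\gamma$ is divisible by $\prod y_v^{d_v}$. An output term of deficit $d$ therefore contains at most $d-\sum d_v$ factors $p_v$. Since
\[
\Big(1+\sum|p_v|\Big)^{31-\sum d_v}\le\prod(1+|p_v|)^{31-d_v}
\]
and $|p|^{1/s}$ is subadditive, no derivatives are lost. Lemma~\ref{lem:count} gives, in the operator norm of $\|\cdot\|_N$,
\begin{equation}\label{eq:marg}
\|\mathcal V_\marg^{(n)}\|\le n!\,K^nN^{n-1}\qquad(n\le N,\ \epsilon\in\Omega_N).
\end{equation}

\emph{Step 2: definition and bound.} Let $T$ contract two half-lines of a quartic term in all possible ways. Then $T^2=0$ and $\|T\|\le C/N$. Up to constants, allowing self-lines in $\Sm_\zeta$ amounts to composing it with $1+H^\zeta(0)T$. Here $H^\zeta(0)$ is defined by continuation, and it has at most a simple pole. Put $Y=1-H^\zeta(0)T$.

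The linear term of $\mathcal V_\marg$ is $1+c(\epsilon)T$, and expanding \eqref{eq:H} in $m^2$ shows that $c(\epsilon)$ has the same principal part as $H^\zeta(0)$. Hence $J=\mathcal V_\marg^{(1)}Y$ and its inverse are regular. The maps $Y$ and $J^{-1}$ are bounded on $\Omega_N$, uniformly in $N$. The series $G=J^{-1}\circ\mathcal V_\marg\circ Y$ thus begins with the identity and obeys \eqref{eq:marg}.

Define $\tilde Z$ by the recursion \eqref{eq:Z} with $G$ in place of $\Sm_\zeta$. Then $G\circ\tilde Z$ is regular. Give a Laurent series $\sum c_j\epsilon^j$ the norm $\sum\|c_j\|(32N)^{-j}$. This norm is submultiplicative and is not increased by $\pp$. By Cauchy's estimates on the two boundary circles of $\Omega_N$, the bound \eqref{eq:marg} for $G$ holds in this norm too. If $n!\,N^{n-1}\mathsf z_n$ is the norm of $\tilde Z^{(n)}$, then
\[
\mathsf z_1=1,\qquad\mathsf z_n\le\sum_{j\ge2}K^j\sum_{n_1+\dots+n_j=n}\mathsf z_{n_1}\cdots\mathsf z_{n_j}.
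\]
The $\mathsf z_n$ are majorized by the Taylor coefficients of the solution of $\mathsf z=x+\sum_{j\ge2}(K\mathsf z)^j$. This solution is analytic at $x=0$, which proves the bound.

\emph{Step 3: regularity.} We show that $\mathcal V\circ Y\circ\tilde Z$ is regular. Its marginal part $J\circ G\circ\tilde Z$ is regular by construction. Cut off the $t$-integral of every line at $t\le1$, and let $\mathcal V^t_{n,\nu}$ be the resulting symmetrized kernel with $n$ original vertices and $\nu$ legs. We use induction upwards in $n$ and downwards in $\nu$.

The derivative $\partial_t\mathcal V^t_{n,\nu}$ consists of joins of kernels with smaller $n$ and of closures of $\mathcal V^t_{n,\nu+2}$. It is therefore regular, and $\pp\,\mathcal V^t_{n,\nu}$ does not depend on $t$. On the other hand, the cutoff replaces $A_\gamma$ by $t^\kappa(A_\gamma)_t$. Hence $\pp\,\mathcal V^t_{n,\nu}$ is a convergent sum
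\[
\sum_{i\ge0}t^{\nu/2-2+i}P_i(\log t),
\]
where the polynomials $P_i$ have bounded degree and $P_i$ comes from the terms $A_\gamma^{(i)}$. Independence of $t$ forces $P_i=0$ unless $i=2-\nu/2$. At $t=1$ the remaining term is the principal part of the marginal part, which vanishes. So the kernels are regular. By Lemma~\ref{lem:cont} the functionals are regular as well.

\emph{Step 4: identification.} Up to constants, $\log\Sm_\zeta\circ\tilde Z$ is obtained from $\mathcal V\circ Y\circ\tilde Z$ by attaching soft lines. It is therefore regular up to constants. Now $\Sm^{(n)}_{\zeta,\ren}$ and $(\log\Sm_{\zeta,\ren})^{(n)}$ differ by products of regular terms of lower order. Hence \eqref{eq:Z} remains true with $\log\Sm_\zeta$ in place of $\Sm_\zeta$. A constant vertex cannot occur in a connected graph with more than one vertex. By induction, $Z^{(n)}-\tilde Z^{(n)}$ is the constant $-\pp(\log\Sm_\zeta\circ\tilde Z)^{(n)}$. This gives the remaining assertions.
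\end{proof}

\section{The Epstein-Glaser Forest Formula at Large Order}\label{sec:ff}

We combine the two preceding sections, and then show that the result cannot be improved.

\subsection{The bound}

\begin{thm}[Large-Order Bound for the Forest Formula]\label{thm:main}
Let $F_1,\dots,F_n$ be renormalizable interactions supported in a fixed ball of four-dimensional Minkowski space, and let $m\ge0$. The following estimates hold for all $n\ge1$ and $|\zeta|\le1/(32n)$, in particular at $\zeta=0$.
\begin{itemize}
\item[(a)] If the $F_i$ are isotropic and $\varphi$ is smooth, then
\[
|\Sm^{(n)}_{\zeta,\ren}(F_1,\dots,F_n)(\varphi)|\le K^n\,(n!)^2\prod_i\|F_i\| ,
\]
with $r_0=0$ in the norm. The constant $K$ depends on $\varphi$ only through its $C^{31}$ norm on the ball.
\item[(b)] If the $F_i$ are arbitrary, and their coefficients and $\varphi$ are of Gevrey class $s>1$, then
\[
|\Sm^{(n)}_{\zeta,\ren}(F_1,\dots,F_n)(\varphi)|\le K^n\,(n!)^{\max(2,s)}\prod_i\|F_i\| ,
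\]
with any fixed $r_0>0$ in the norm.
\end{itemize}
\end{thm}

\begin{proof}
Normalize $\|F_i\|=1$. On the circle $|\epsilon|=1/(32N)$, Propositions~\ref{prop:bare} and~\ref{prop:ct} and the chain rule give
\[
\frac1{N!}\big|(\log\Sm_\zeta\circ\tilde Z)^{(N)}\big|\le K^N\sum_{n=1}^N\binom{N-1}{n-1}N^{(n+2)\ex}N^{N-n}\le K_1^N(N!)^{\ex}.
\]
The only singularity inside the circle is the pole at $0$. By Cauchy's estimates, the regular part obeys twice this bound for $|\epsilon|\le1/(64N)$. By Proposition~\ref{prop:ct} this regular part is $(\log\Sm_{\zeta,\ren})^{(N)}/N!$. It remains to exponentiate, using
\[
\sum_{\mathcal P}\prod_{I\in\mathcal P}|I|!^{1+\ex}\le(n!)^{\ex}\sum_{\mathcal P}\prod_{I\in\mathcal P}|I|!\le2^n(n!)^{1+\ex}.\qedhere
\]
\end{proof}

\begin{cor}[Borel Transform]\label{cor:borel}
Let $F(g)=\sum_{j\ge1}g^jF_j$ with $\|F_j\|\le C^j$, and write $\Sm_\ren(F(g))(\varphi)=\sum c_ng^n$. Then $|c_n|\le K^n(n!)^{\ex}$. In case \textup{(a)}, and in case \textup{(b)} with $s\le2$, the Borel transform $\sum c_ng^n/n!$ has a positive radius of convergence.
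\end{cor}

\begin{proof}
Expand by multilinearity. There are $2^{n-1}$ compositions of $n$.
\end{proof}

\subsection{Optimality}

\begin{thm}[Optimality]\label{thm:opt}\leavevmode
\begin{itemize}
\item[(a)] For a field with two components, the exponent $2$ in Theorem~\ref{thm:main} cannot be lowered. This holds even for quartic potentials with coefficients in any given Gevrey class $s>1$.
\item[(b)] For one massless field there is a curve $F(g)$ of quadratic interactions as in Corollary~\ref{cor:borel}, of Gevrey class $2$, with the following property. For each $s>2$ there is a $\varphi$ of Gevrey class $s$ for which no bound $|c_n|\le K^n(n!)^{s'-1}$ with $s'<s$ holds. There is also a smooth $\varphi$ for which no such bound holds with any $s'$.
\end{itemize}
\end{thm}

\begin{proof}
Let $H$ be the propagator at $\zeta=0$.

(a) Put $\varphi_\pm=(\varphi_1\pm i\varphi_2)/\sqrt2$ and $F_\pm=\int f_\pm\varphi_\pm^4$. Choose $f_\pm\ge0$ of integral one, with small supports at a small spacelike distance, so that $H\ge1$ between the supports. Lines join only vertices of opposite sign. Hence there are no poles and no counterterms, and
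\[
\Sm_\ren^{(2n)}(F_+^{\otimes n}\otimes F_-^{\otimes n})(0)\ge(4n)!\ge((2n)!)^2 .
\]

(b) We deform the wave operator by a diffeomorphism. All cutoff functions below are real and of Gevrey class $2$. Let $\phi$ be a real smooth function supported in $[-1,1]$, and put
\[
j_1=\chi_1(\mathbf x)\,\phi(x^0-x^1),\qquad j_2=\chi_2(\mathbf x)\,\Box\big(\chi_3(x^0)\phi(x^0-x^1)\big).
\]
Here $\chi_1$ has integral one and is supported in $|\mathbf x|\le1$. The function $\chi_2$ has compact support and equals $1$ for $|\mathbf x|\le10$. The function $\chi_3$ equals $0$ for $x^0\le-5$ and $1$ for $x^0\ge-4$. Near the support of $j_1$, the retarded solution with source $j_2$ is $\phi(x^0-x^1)$, and the advanced solution vanishes.

Let $\Theta_g(x)=x+g\chi_4(x)e_0$, where $e_0$ is the unit time vector. We choose $\chi_4$ with compact support in $x^0>-3$, equal to $1$ near $\{|x^0|\le2,\ |\mathbf x|\le1\}$. The propagator inverts $P_0=i\Box$. Put
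\[
P_g\varphi=\det(D\Theta_g)\,\big(P_0(\varphi\circ\Theta_g^{-1})\big)\circ\Theta_g,\qquad F(g)=-\frac12\int\varphi\,(P_g-P_0)\varphi\,dx .
\]
The operator $P_g$ is symmetric, and its coefficients are rational in $g$ and the derivatives of $\chi_4$. Thus $F(g)$ is a curve of the required kind.

Let $j=j_1+j_2$ and $\varphi=Hj$. This configuration is of Gevrey class $s\ge2$ if $\phi$ is. The connected graphs that depend on $\varphi$ are chains, and they have no poles. Summing them as a formal series in $g$ gives
\[
\log\Sm_\ren(F(g))(\varphi)-\log\Sm_\ren(F(g))(0)=\tfrac12\langle j,u_g-Hj\rangle,
\]
where $u_g$ is the formal solution of $u_g+H(P_g-P_0)u_g=Hj$. This solution is the Taylor series of
\[
u_g(x)=\int H(\Theta_gx-\Theta_gy)\,j(y)\,dy .
\]
Indeed, $P_gu_g=j$. Each Taylor coefficient agrees outside a compact set with $H$ applied to a test function, so $HP_0u_g=u_g$.

On each of the two supports $\Theta_g$ is a translation, so only the mixed terms survive. The imaginary part of $H$ is $-\frac12$ times the sum of the retarded and advanced fundamental solutions of $\Box$. For real $g$ we obtain
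\[
\Im\tfrac12\langle j,u_g-Hj\rangle=-\frac12\int\phi(r)\big(\phi(r+g)-\phi(r)\big)\,dr .
\]
The derivative of order $2n$ at $g=0$ has modulus $\frac12\|\phi^{(n)}\|_{L^2}^2$.

Suppose that $|c_n|\le K^n(n!)^{s'-1}$, where we may assume $s'\ge2$. By Corollary~\ref{cor:borel} the same bound holds at the configuration $0$. Such bounds are preserved by taking logarithms. Hence $\|\phi^{(n)}\|_{L^2}^2\le K^n((2n)!)^{s'}$, and $\phi$ is of Gevrey class $s'$.

For the first assertion choose $\phi(r)=\exp(-(1-r^2)^{-1/(s-1)})$ on $(-1,1)$. It is of class $s$ and of no smaller class. For the second choose a smooth $\phi$ that lies in no Gevrey class.
\end{proof}

\section*{Conclusion}

For $\varphi^4$ theory on Minkowski space, the forest formula produces a series whose Borel transform converges near the origin, for all the smooth couplings and configurations of causal perturbation theory. Among renormalizable interactions, the only obstruction to this statement is a deformation of the light cone. In that case convergence is guaranteed for Gevrey data exactly when $s\le2$.

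The proof never estimates cancellations between forests. It bounds the unsubtracted amplitudes on a circle of radius about $1/n$, and recovers the renormalized value by Cauchy's formula. It uses translation invariance and the exact scaling of the free propagator. We have not addressed whether the same bounds hold on curved spacetimes, nor the continuation of the Borel transform beyond its disc of convergence.

\end{document}
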